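\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[An elementary proof of the helical maximal theorem]{An elementary proof of the off-diagonal helical maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the $L^p\to L^q$ bounds for the local helical maximal function due to Beltran, Duncan and Hickman, including the diagonal case $p>3$. The argument rests on Plancherel's theorem and the Loomis--Whitney inequality. It invokes no decoupling, restriction or local smoothing theorem.
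\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Fix a smooth curve $\gamma\colon[-1,1]\to\R^3$ along which $\det(\gamma',\gamma'',\gamma''')$ never vanishes, such as a helix, and a function $\chi\in C_c^\infty((-1,1))$. This note concerns the operators
\[
A_tf(x):=\int_\R f(x-t\gamma(s))\chi(s)\,\ud s,\qquad M_\gamma f(x):=\sup_{1\le t\le2}|A_tf(x)|.
\]
Write $\cT$ for the closed triangle with vertices $(0,0)$, $(1/3,1/3)$ and $(1/4,1/6)$, with the point $(1/3,1/3)$ deleted, and $\cL$ for its diagonal side. Thus $(1/p,1/q)\in\cL$ means that $3<p=q\le\infty$, and $(1/p,1/q)\in\mathrm{int}(\cT)$ means that
\begin{equation}\label{eq:triangle}
p<q<\frac{3p}2\qquad\text{and}\qquad 1+\frac3q>\frac6p.
\end{equation}

\begin{theorem}[\cite{BDH}]\label{thm:main}
If $(1/p,1/q)\in\mathrm{int}(\cT)\cup\cL$, then
\[
\|M_\gamma f\|_{L^q(\R^3)}\le C_{\gamma,\chi,p,q}\|f\|_{L^p(\R^3)}\qquad\text{for all }f\in\mathcal S(\R^3).
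\]
\end{theorem}

The range is sharp up to endpoints \cite[\S9]{BDH}. The first diagonal bounds are due to Pramanik and Seeger \cite{PS}; with the cone decoupling theorem of \cite{BD}, their method gives $p>4$. Ko, Lee and Oh \cite{KLO} and Beltran, Guo, Hickman and Seeger \cite{BGHS} reached $p>3$, in both cases using multilinear restriction estimates together with results from \cite{PS}. Beltran, Duncan and Hickman \cite{BDH} obtained Theorem~\ref{thm:main} by combining the diagonal theorem with a localised trilinear restriction estimate, a conic form of the decoupling theorem of \cite{BDG}, the local smoothing estimate of \cite{PS} and a Stein--Tomas inequality. The diagonal problem has since been settled in all dimensions by Gan, Maldague and Oh \cite{GMO} and Gan, Oh and Shin \cite{GOS}, by means of wave envelope estimates and refined decoupling.

Our purpose is to prove the whole of Theorem~\ref{thm:main} without any of these results. We work directly with the maximal function, and do not reprove the accompanying local smoothing estimate \cite[Theorem 3.1]{BDH}.

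\subsection{Methodology}

At frequency $\lambda$, the function $A_tf(x)$ splits into pieces on which $|\inn{\gamma''(s)}{\xi}|$ has size $\lambda\sigma$, where $\lambda^{-1/3}\lesssim\sigma\le1$. Each piece is a sum of functions with space-time Fourier support in plates. Apart from these supports, we retain only an $L^2$ bound and the trivial $L^\infty$ bound.

The difficulty is that the $L^2$ bound, which is about $(\lambda\sigma)^{-1/2}$, worsens as $\sigma$ decreases. Multilinear restriction estimates inherit this loss, and in \cite{KLO,BDH} it is offset by decoupling. We offset it as follows. Consider four parts $F_1,\dots,F_4$ of one piece, coming from separated arcs of $\gamma$. On balls of radius $r_0\approx(\lambda\sigma^2)^{-1}$ the plates cannot be told apart from a two-dimensional cone in $\R^4$, and a bilinear $L^2$ argument gives
\[
\int\prod_{j=1}^4|F_j|\lesssim\int\prod_{j=1}^4G_j^{1/2}.
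\]
Here $G_j$ is a local average of the sum of the squares of the contributions from arcs of length $\sigma$. For bounded $f$, each contribution is $O(\sigma)$, and so $G_j\lesssim\sigma$. Lowering the exponent from $1/2$ to $1/3$ therefore gains a power of $\sigma$. With exponent $1/3$, the Loomis--Whitney inequality carries the estimate from radius $r_0$ to radius $1$. This is enough for both non-trivial vertices of $\cT$, and all values of $\sigma$ are treated alike.

The individual ingredients have precedents. The decomposition in $\sigma$ goes back to \cite{PS}, and plates of our kind appear in \cite{BGHS,GMO}. An $L^4$ square function for the two-dimensional cone is central to \cite{BGHS}, and our bilinear step is the classical biorthogonality argument of Fefferman \cite{Fef}. The passage between radii merges the induction on scales of Bennett, Carbery and Tao \cite{BCT} with Guth's proof of the multilinear Kakeya inequality \cite{Guth}; see also \cite{Bej}. The return to a linear estimate is the Bourgain--Guth argument \cite{BG}, arranged like Wolff's two-ends reduction \cite{Wolff}. The use of a weight, and its rescaling, follow \cite{KLO,HL}. The overall plan is closest to \cite{KLO,BDH}. What we add is the way in which the bilinear and quadrilinear steps are joined at radius $r_0$.

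\subsection{Notational conventions}

A number is \emph{dyadic} if it is an integer power of $2$. For dyadic $\rho\le1$, let $\fJ(\rho)$ be the set of closed dyadic intervals of length $\rho$ in $[0,1]$. The left endpoint of an interval $J$ is $s_J$. The multiplier operator with symbol $a$ is $a(D)$. Implied constants may depend on $\gamma$, $\chi$, the exponents and the constant $B$ of \S\ref{sec:key}; other dependences are indicated.

We quote two classical results. The Loomis--Whitney inequality \cite{LW} states that if $Q\subset\R^4$ is an axis-parallel cube and $g_j\ge0$ does not depend on the $j$th variable, then
\begin{equation}\label{eq:LW}
\frac1{|Q|}\int_Q\prod_{j=1}^4g_j^{1/3}\le\prod_{j=1}^4\Big(\frac1{|Q|}\int_Qg_j\Big)^{1/3}.
\end{equation}
The Marcinkiewicz theorem \cite[Chapter V, \S3]{SW} is used in the following form. Suppose that $T$ is sublinear and $\|Tf\|_{q_i}\le C_i|E|^{1/p_i}$ whenever $|f|\le\mathbf 1_E$, for $i=0,1$, where $p_0\ne p_1$ and $q_0\ne q_1$. If $(1/p,1/q)=(1-\vartheta)(1/p_0,1/q_0)+\vartheta(1/p_1,1/q_1)$ with $0<\vartheta<1$ and $p\le q$, then $\|T\|_{L^p\to L^q}\lesssim C_0^{1-\vartheta}C_1^\vartheta$.

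\subsection{Organisation of the paper}
\begin{itemize}
\item \S\ref{sec:key} introduces families of plates and states the key quadrilinear estimate.
\item \S\ref{sec:red} reduces Theorem~\ref{thm:main} to a maximal estimate for such families.
\item \S\ref{sec:basic} records the separation, orthogonality and scaling properties of the plates.
\item \S\ref{sec:quad} proves the quadrilinear estimate.
\item \S\ref{sec:end} deduces the maximal estimate.
\end{itemize}

\section{A quadrilinear estimate for plates}\label{sec:key}

Let $B\ge1$. A $C^3$ curve $v\colon[0,1]\to\R^4$ is \emph{$B$-regular} if $|v^{(k)}|\le B$ for $0\le k\le3$ and
\[
\big|\det\big(v(u_0),v'(u_1),v''(u_2),v'''(u_3)\big)\big|\ge B^{-1}\qquad\text{for all }u_0,\dots,u_3\in[0,1].
\]
For $\Xi\in\R^4$, put $\phi_\Xi(s):=\inn{v(s)}{\Xi}$. Regularity gives
\begin{equation}\label{eq:nd}
|\Xi|\sim\sum_{k=0}^3|\phi_\Xi^{(k)}(u_k)|\qquad\text{for all }u_0,\dots,u_3\in[0,1].
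\end{equation}

Given dyadic $0<\delta\le\sigma\le1$, set $\Lambda:=\sigma^{-1}\delta^{-2}$. The \emph{plate} $\Pi(s)$ consists of those $\Xi\in\R^4$ for which
\begin{enumerate}[(a)]
\item $B^{-1}\Lambda\le|\Xi|\le B\Lambda$;
\item $|\phi_\Xi^{(k)}(s)|\le B\delta^{-k}$ for $k=0,1,2$;
\item $|\phi_\Xi''(s)|\ge B^{-1}\delta^{-2}$, this condition being imposed only if $\sigma>\delta$.
\end{enumerate}

\begin{definition}
A \emph{$(\delta,\sigma)$-family} along a $B$-regular curve is a collection $(F_\theta)_{\theta\in\fJ(\delta)}$ of functions in $L^2(\R^4)$ such that
\[
\supp\widehat F_\theta\subseteq\bigcup_{s\in\theta}\Pi(s)\qquad\text{and}\qquad\|F_\theta\|_\infty\le B\delta.
\]
Its \emph{energy} is $\cE:=\delta^{-2}\sum_\theta\|F_\theta\|_2^2$. We write $F_X:=\sum_{\theta\subseteq X}F_\theta$ for $X\subseteq[0,1]$, and $F:=F_{[0,1]}$.
\end{definition}

Note that $|F_J|\le B|J|$ for every interval $J$. In the application, $\Lambda$ is essentially the frequency $\lambda$, and $\cE$ is essentially the measure of the support of $f$.

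Fix a dyadic $\kappa\le1/8$. If $\delta\le\kappa$, the \emph{broad part} of the family is
\[
\Br F:=\max\prod_{j=1}^4|F_{J_j}|^{1/4},
\]
where the maximum is over all $J_1,\dots,J_4\in\fJ(\kappa)$ with mutual distances at least $\kappa$. If $\delta>\kappa$, set $\Br F:=|F|$.

\begin{theorem}\label{thm:broad}
Let $1<b<3/2$ and $c:=\frac12\min\{b-1,3-2b\}$. Every $(\delta,\sigma)$-family satisfies
\[
\int_{\R^4}(\Br F)^4\lesssim_\kappa\Lambda^{-1}\delta^c\,\cE^b.
\]
\end{theorem}

\section{Initial reductions}\label{sec:red}

\subsection{A maximal estimate for families}

Call a pair $(p,q)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
1\le p\le q<\infty,\qquad 1+\frac3q>\frac6p,\qquad 1<\frac{\max\{q,4\}}p<\frac32.
\end{equation}
The conditions \eqref{eq:triangle} force $p>3$, so they imply admissibility. The pairs with $3<p=q<4$ are also admissible. In \S\ref{sec:end} we derive the following from Theorem~\ref{thm:broad}.

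\begin{proposition}\label{prop:max}
For each admissible $(p,q)$ there is $\alpha>0$ such that every $(\delta,\sigma)$-family satisfies
\[
\Big\|\sup_{t\in\R}|F(\,\cdot\,,t)|\Big\|_{L^q(\R^3)}\lesssim\delta^\alpha\cE^{1/p}.
\]
\end{proposition}

\subsection{Microlocal decomposition}

Split $\chi$ into finitely many pieces with short supports and reparametrise each piece affinely. We may then assume that $\gamma$ is defined on $[0,1]$, that $\chi\in C_c^\infty((0,1))$, and that $v:=(\gamma,1)$ is $B$-regular for some $B$. Indeed, the determinant in the definition of regularity equals $-\det(\gamma'(u_1),\gamma''(u_2),\gamma'''(u_3))$, which does not vanish when the $u_i$ are close together.

Choose $\eta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\beta(\xi):=\eta(|\xi|)-\eta(2|\xi|)$. For dyadic $\lambda\ge2$, put
\[
M_\lambda f:=M_\gamma\big(\beta(D/\lambda)f\big),\qquad Pf:=|f|*(1+|\cdot|)^{-4}.
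\]
By Young's inequality, $P$ maps $L^p$ to $L^q$ whenever $p\le q$.

\begin{lemma}\label{lem:dec}
Let $0<\varepsilon<1/2$, let $\lambda$ be sufficiently large, and let $|f|\le\mathbf 1_E$ with $|E|<\infty$. There are a number $H\sim\lambda^\varepsilon$ and $O(\log\lambda)$ families $(F_\theta^k)$ along $v$, each with $\delta\lesssim\lambda^{-1/6}$ and $\cE\lesssim H^4|E|$, such that
\[
M_\lambda f(x)\le\sum_k\sup_{t\in\R}|F^k(Hx,t)|+C_\varepsilon\lambda^{-1}Pf(x).
\]
The constant $B$ for these families depends only on $\gamma$ and $\chi$.
\end{lemma}

\begin{proof}
Choose the integer $m\ge1$ so that $H:=4^{-3m}\lambda$ lies in $[\lambda^\varepsilon,64\lambda^\varepsilon)$. For $0\le k\le m$, let
\[
\sigma_k:=4^{k-m},\qquad\delta_k:=2^{-k}4^{-m}.
\]
Then $\lambda\sigma_k\delta_k^2=H$ and $\delta_k\le4^{-m}\lesssim\lambda^{-1/6}$. Also $\delta_k\le\sigma_k$, with equality only for $k=0$. Let $\eta_k(u):=\eta(u/\sigma_k)$ for $0\le k<m$, and set $\eta_{-1}:=0$ and $\eta_m:=1$. Define
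\begin{align*}
b_k(s,\xi)&:=\beta(\xi/\lambda)\,(\eta_k-\eta_{k-1})\big(\inn{\gamma''(s)}{\xi}/\lambda\big),\\
a_k(s,\xi)&:=b_k(s,\xi)\,\eta\big(\delta_k\inn{\gamma'(s)}{\xi}/H\big),
\end{align*}
so that $\sum_kb_k=\beta(\xi/\lambda)$. Fix $k$, and write $\sigma=\sigma_k$ and $\delta=\delta_k$. On $\supp b_k$ we have $|\inn{\gamma''(s)}{\xi}|\lesssim\lambda\sigma=H\delta^{-2}$, and the reverse inequality holds as well if $k\ge1$.

\emph{The error term.} Replacing $b_k$ by $a_k$ changes the multiplier of the average by
\[
\int e^{-it\inn{\gamma(s)}{\xi}}\chi(s)(b_k-a_k)(s,\xi)\,\ud s,\qquad1\le t\le2.
\]
Substitute $s=\delta u$. On the support of the integrand, the first $u$-derivative of the phase has size at least $H$. The higher ones are $O(H)$, because $\lambda\delta^3\le\lambda\sigma\delta^2=H$. For the same reason, and since $\delta\le\sigma$, all $u$-derivatives of the amplitude are $O(1)$. Repeated integration by parts shows that the integral is $O_N(H^{-N})$ for every $N$. Differentiation in $\xi$ produces amplitudes of the same kind, so each $\xi$-derivative obeys the same bound. The kernel is therefore $O_\varepsilon(\lambda^{-2}(1+|x|)^{-4})$, uniformly for $1\le t\le2$. Summing in $k$ gives the term $C_\varepsilon\lambda^{-1}Pf$.

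\emph{The main term.} Take $\varphi\in\mathcal S(\R)$ with $|\varphi|\ge1$ on $[1,2]$ and $\supp\widehat\varphi\subseteq[-1,1]$. For $\theta\in\fJ(\delta)$, define $F^k_\theta$ by
\[
F_\theta^k(Hx,Ht):=\varphi(t)\int_\theta\big(a_k(s,D)f\big)(x-t\gamma(s))\,\chi(s)\,\ud s.
\]
The asserted pointwise inequality now holds, and it remains to check the properties of the family.

The Fourier support of $F^k_\theta$ consists of points $H^{-1}(\xi,\xi_4)$ such that, for some $s\in\theta$, we have $(s,\xi)\in\supp a_k$ and $|\xi_4+\inn{\gamma(s)}{\xi}|\le1$. These points lie in $\Pi(s)$, for a suitable $B$, since $\lambda/H=\Lambda$.

Each of the three factors of $a_k(s,\cdot)$ is the Fourier transform of a measure of total variation $O(1)$; two of these measures are carried by lines. Hence $\|F^k_\theta\|_\infty\lesssim\delta$.

Finally, fix $\xi$. Whenever $a_k(s,\xi)\neq0$, the point $H^{-1}(\xi,-\inn{\gamma(s)}{\xi})$ lies in $\Pi(s)$. Differences of such points are orthogonal to $v'$ and $v''$. By Lemma~\ref{lem:overlap} below, with $\rho=\delta$, the set of these $s$ has measure $O(\delta)$. The Cauchy--Schwarz inequality and Plancherel's theorem give
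\[
\sum_\theta\|F_\theta^k\|_2^2\lesssim H^4\delta\int_0^1\|a_k(s,D)f\|_2^2\,\ud s\lesssim H^4\delta^2\|f\|_2^2\le H^4\delta^2|E|.\qedhere
\]
\end{proof}

\subsection{Deduction of the main theorem}

\begin{proof}[Proof (of Theorem~\ref{thm:main}, given Proposition~\ref{prop:max})]
The low-frequency term $M_\gamma(\eta(|D|)f)$ is $O(Pf)$, and so is $M_\lambda f$ for bounded $\lambda$. Let $(p,q)$ be admissible, let $\lambda$ be large and let $|f|\le\mathbf 1_E$. Lemma~\ref{lem:dec} and Proposition~\ref{prop:max} give
\[
\|M_\lambda f\|_q\lesssim_\varepsilon\big(\lambda^{-\alpha/6+4\varepsilon/p}\log\lambda+\lambda^{-1}\big)|E|^{1/p}.
\]
For small $\varepsilon$, this decays like a power of $\lambda$. Each point of $\mathrm{int}(\cT)$, and each diagonal point with $3<p<4$, is the midpoint of a segment of admissible points parallel to the diagonal. At these points, the Marcinkiewicz theorem yields
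\begin{equation}\label{eq:decay}
\|M_\lambda f\|_q\lesssim\lambda^{-\alpha'}\|f\|_p\qquad\text{for some }\alpha'=\alpha'(p,q)>0.
\end{equation}
The operators $M_\lambda$ are uniformly bounded on $L^\infty$, so interpolation extends \eqref{eq:decay} to $3<p=q<\infty$. Summing over dyadic $\lambda$ proves the theorem, the case $p=q=\infty$ being trivial.
\end{proof}

\section{Basic properties of the plates}\label{sec:basic}

\subsection{Separation}

We frequently use the identity $\delta^{-2}=\Lambda\sigma$. For $s\in[0,1]$ and $\Delta\in\R^4$, let
\[
|\Delta|_s:=|\inn{v'(s)}{\Delta}|+|\inn{v''(s)}{\Delta}|\lesssim|\Delta|.
\]

\begin{lemma}\label{lem:sep}
There is $C_1=C_1(B)>1$ such that the following hold whenever $\Xi\in\Pi(s)$, $\Xi'\in\Pi(s')$ and $d:=|s-s'|$.
\begin{enumerate}[i)]
\item $|\phi_\Xi(s')|+|\phi_\Xi'(s')|\lesssim\Lambda(\sigma+d)^2$. If $d\le\sigma$, then $|\phi_\Xi(s')|\lesssim1+d^2/\delta^2$.
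\item If $d\ge C_1\sigma$, then $|\Xi-\Xi'|_{s'}\gtrsim\Lambda d$.
\item If $C_1\delta\le d\le\sigma/C_1$, then $|\Xi-\Xi'|_{s'}\gtrsim d/\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi:=\phi_\Xi$, and note that $|\phi'''|\lesssim\Lambda$ on $[0,1]$.

i) Taylor expansion at $s$ gives
\[
|\phi(s')|\lesssim1+d/\delta+d^2/\delta^2+\Lambda d^3,\qquad|\phi'(s')|\lesssim1/\delta+d/\delta^2+\Lambda d^2.
\]
Both claims follow, as $d\le1$ and $1/\delta\le\Lambda\sigma^2$.

ii) Here $\sigma\le1/C_1$, so $|\phi^{(k)}(s)|\lesssim\Lambda/C_1$ for $k=0,1,2$. If $C_1$ is large, then \eqref{eq:nd} with $u_0=u_1=u_2=s$ shows that $|\phi'''|\gtrsim\Lambda$ throughout $[0,1]$. Thus $|\phi''(s')-\phi''(s)|\gtrsim\Lambda d$. Since $\phi''(s)$ and $\phi_{\Xi'}''(s')$ are $O(\Lambda d/C_1)$, we obtain $|\phi''(s')-\phi_{\Xi'}''(s')|\gtrsim\Lambda d$.

iii) Here $\sigma>\delta$, so (c) applies. Between $s$ and $s'$ the function $\phi''$ varies by $O(\delta^{-2}/C_1)$, so $|\phi''|\gtrsim\delta^{-2}$ there. Thus $|\phi'(s')-\phi'(s)|\gtrsim d/\delta^2$. Since $\phi'(s)$ and $\phi_{\Xi'}'(s')$ are $O(d\delta^{-2}/C_1)$, we obtain $|\phi'(s')-\phi_{\Xi'}'(s')|\gtrsim d/\delta^2$.
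\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\delta\le\rho\le\sigma$ and $S\subseteq[0,1]$. Suppose there are points $\Xi_s\in\Pi(s)$, for $s\in S$, such that $|\Xi_s-\Xi_{s'}|_{s'}\lesssim\rho/\delta^2$ for all $s,s'\in S$. Then $S$ can be covered by $O(1)$ intervals of length $\rho$.
\end{lemma}

\begin{proof}
Since $\rho/\delta^2\le\Lambda\sigma$, part ii) above shows that $S$ has diameter $O(\sigma)$. Split $S$ into $O(1)$ sets of diameter at most $\sigma/C_1$. By part iii), each has diameter $O(\rho)$.
\end{proof}

\subsection{Local orthogonality}

Fix a non-zero $\psi\in\mathcal S(\R^4)$ with Fourier support in the unit ball. For $r>0$, let
\[
\psi_r(z):=r^{-2}\psi(z/r),\qquad\omega_r(z):=r^{-4}(1+|z|/r)^{-10},\qquad W_r:=|\psi_r|^2*\omega_r.
\]
Then $|\psi_r|^2\lesssim W_r\sim\omega_r$, and $\widehat W_r$ is supported in $\{|\Xi|\le2/r\}$. Moreover, $W_r*W_R\lesssim W_R$ for $r\le R$.

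\begin{lemma}\label{lem:orth}
Let $(F_\theta)$ be a $(\delta,\sigma)$-family and $X\subseteq[0,1]$. If $\rho\in[\delta,\sigma]$ is dyadic and $R\ge\delta^2/\rho$, then
\[
|F_X|^2*W_R\lesssim\sum_{\tau\in\fJ(\rho)}|F_{\tau\cap X}|^2*W_R.
\]
Furthermore, $\|F_X\|_2^2\lesssim\sum_{\theta\subseteq X}\|F_\theta\|_2^2$.
\end{lemma}

\begin{proof}
Fix $z$. The function $F_{\tau\cap X}\,\psi_R(z-\cdot)$ has Fourier support in the $1/R$-neighbourhood of $\bigcup_{s\in\tau}\Pi(s)$. By Lemma~\ref{lem:overlap}, these neighbourhoods have bounded overlap as $\tau$ varies. Plancherel's theorem gives the first inequality with $|\psi_R|^2$ in place of $W_R$, and we convolve with $\omega_R$. The second follows in the same way from the case $\rho=\delta$ of Lemma~\ref{lem:overlap}.
\end{proof}

\subsection{Scaling}

Let $J\in\fJ(\rho)$ with $\rho\ge\delta$. Let $L_J$ be the matrix with columns $\rho^kv^{(k)}(s_J)$, for $0\le k\le3$, so that $|\det L_J|\sim\rho^6$. For $\theta\in\fJ(\delta/\rho)$, put
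\[
F^J_\theta(y):=\rho^{-1}F_{s_J+\rho\theta}(L_Jy).
\]
The sum of these functions is $F^J=\rho^{-1}F_J\circ L_J$.

\begin{lemma}\label{lem:scale}
If $(F_\theta)$ is a $(\delta,\sigma)$-family, then $(F_\theta^J)$ is a $(\tilde\delta,\tilde\sigma)$-family along $\tilde v(s):=L_J^{-1}v(s_J+\rho s)$, with a constant depending only on $B$, where
\[
\tilde\delta:=\delta/\rho,\qquad\tilde\sigma:=\min\{1,\sigma/\rho\},\qquad\tilde\Lambda=\max\{\rho^2\delta^{-2},\rho^3\Lambda\}.
\]
The energies $\cE_J$ of these families satisfy $\sum_{J\in\fJ(\rho)}\cE_J\lesssim\rho^{-6}\cE$.
\end{lemma}

\begin{proof}
Taylor expansion at $s_J$ and the bound $\|L_J^{-1}\|\lesssim\rho^{-3}$ give $\|\tilde v\|_{C^3}\lesssim1$. The determinant in the definition of regularity is multiplied by $\rho^6/\det L_J$. Hence $\tilde v$ is $O(1)$-regular.

Let $u=s_J+\rho s$. A frequency $\Xi\in\Pi(u)$ is mapped to $\tilde\Xi:=L_J^\top\Xi$, and
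\[
\inn{\tilde v^{(k)}(s)}{\tilde\Xi}=\rho^k\phi_\Xi^{(k)}(u).
\]
This gives (b). It also gives (c), because $\tilde\sigma>\tilde\delta$ implies $\sigma>\delta$. By \eqref{eq:nd}, we have $|\tilde\Xi|\sim\sum_k\rho^k|\phi_\Xi^{(k)}(u)|$, so $\rho^3\Lambda\lesssim|\tilde\Xi|\lesssim\tilde\Lambda$. If $\sigma=\delta$, then $\tilde\Lambda=\rho^3\Lambda$; otherwise (c) gives $|\tilde\Xi|\gtrsim\rho^2\delta^{-2}$. In both cases (a) follows. The $L^\infty$ bound is immediate, and a change of variables gives $\cE_J\sim\rho^{-6}\delta^{-2}\sum_{\theta\subseteq J}\|F_\theta\|_2^2$.
\end{proof}

\section{Proof of the quadrilinear estimate}\label{sec:quad}

\subsection{Set-up}

Let $K\ge1/\kappa$ be a large dyadic number, to be chosen in terms of $B$, $\kappa$ and $b$. In this section implied constants may depend on $\kappa$, but they depend on $K$ only where this is shown.

If $\delta>1/K$, then $\Lambda\le K^3$. For every interval $J$ we have $\|F_J\|_2^2\lesssim\cE$ and, by Bernstein's inequality, $\|F_J\|_\infty^2\lesssim_K\min\{1,\cE\}$. Thus $\int(\Br F)^4\lesssim_K\cE\min\{1,\cE\}\le\cE^b$, which suffices.

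From now on, assume $\delta\le1/K$. By the triangle inequality, it is enough to prove
\begin{equation}\label{eq:goal}
\int\prod_{j=1}^4|F_{J_j}|\lesssim_K\Lambda^{-1}\delta^c\cE^b
\end{equation}
for $J_1,\dots,J_4\in\fJ(1/K)$ with mutual distances at least $\kappa$. Write $s_j:=s_{J_j}$. For all $\Delta\in\R^4$ we have the transversality estimates
\begin{equation}\label{eq:trans}
|\Delta|\lesssim\sum_{j=1}^4|\phi_\Delta(s_j)|,\qquad|\Delta|\lesssim\sum_{l\in\{i,j\}}\big(|\phi_\Delta(s_l)|+|\phi_\Delta'(s_l)|\big)\quad(i\ne j).
\end{equation}
To see these, use the list of nodes $(s_1,s_2,s_3,s_4)$ or $(s_i,s_i,s_j,s_j)$, respectively. The divided difference of $\phi_\Delta$ on the first $k+1$ nodes is bounded by a constant times the right-hand side, and it equals $\phi_\Delta^{(k)}(u_k)/k!$ for some $u_k\in[0,1]$. Now apply \eqref{eq:nd}.

Set
\[
r_0:=\delta^2/\sigma=(\Lambda\sigma^2)^{-1}\in[\delta^2,\delta].
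\]
For dyadic $r\in[r_0,1]$, let $\rho(r):=\max\{\delta,\delta^2/r\}\in[\delta,\sigma]$ and
\[
G_j^r:=\sum_{\tau\in\fJ(\rho(r))}|F_{\tau\cap J_j}|^2*W_r.
\]
Lemma~\ref{lem:orth} shows that
\begin{equation}\label{eq:L1}
\|G_j^r\|_1\lesssim\delta^2\cE,\qquad\|G_j^r\|_\infty\lesssim r^{-4}\delta^2\cE.
\end{equation}
Since $\rho(r_0)=\sigma$, the sum defining $G_j^{r_0}$ has at most $1/\sigma$ terms, each of size $O(\sigma^2)$. Hence
\begin{equation}\label{eq:gain}
\|G_j^{r_0}\|_\infty\lesssim\sigma.
\end{equation}

\subsection{Radii below \texorpdfstring{$r_0$}{r0}: biorthogonality}

\begin{lemma}\label{lem:bil}
If $K$ is large enough, then $\displaystyle\int\prod_{j=1}^4|F_{J_j}|\lesssim\int\prod_{j=1}^4(G_j^{r_0})^{1/2}$.
\end{lemma}

\begin{proof}
Let $S_j$ be the $1/r_0$-neighbourhood of $\bigcup_{s\in J_j}\Pi(s)$. We claim that
\begin{equation}\label{eq:flat}
|\phi_\Delta(s_j)|+|\phi_\Delta'(s_j)|\lesssim r_0^{-1}+|\Delta|/K\qquad\text{for }\Delta\in S_j-S_j.
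\end{equation}
Write $\Delta=\Xi-\Xi'+O(1/r_0)$, where $\Xi\in\Pi(s)$, $\Xi'\in\Pi(s')$ and $s,s'\in J_j$, and let $d:=|s-s'|\le1/K$. Condition (b) for $\Xi'$ and Lemma~\ref{lem:sep}~i) give
\[
|\phi_\Delta(s')|+|\phi_\Delta'(s')|\lesssim r_0^{-1}+\Lambda(\sigma+d)^2.
\]
If $d<C_1\sigma$, the last term is $O(1/r_0)$. Otherwise it is $O(\Lambda d^2)$, which is $O(|\Xi-\Xi'|/K)$ by Lemma~\ref{lem:sep}~ii). Moving from $s'$ to $s_j$ costs $O(|\Delta|/K)$, and \eqref{eq:flat} follows.

Let $i\ne j$. For large $K$, \eqref{eq:trans} and \eqref{eq:flat} show that every $\Delta\in(S_i-S_i)\cap(S_j-S_j)$ satisfies $|\Delta|\lesssim1/r_0$. Each set $S_i\cap(\Xi_0-S_j)$ therefore has diameter $O(1/r_0)$, and so has measure $O(r_0^{-4})$.

Fix $z\in\R^4$ and let $h_j:=F_{J_j}\psi_{r_0}(z-\cdot)$, so that $\supp\widehat h_j\subseteq S_j$. The Cauchy--Schwarz inequality, applied to the convolution $\widehat h_i*\widehat h_j$, gives $\|h_ih_j\|_2\lesssim r_0^{-2}\|h_i\|_2\|h_j\|_2$. Lemma~\ref{lem:orth} gives $\|h_j\|_2^2\lesssim G_j^{r_0}(z)$. Consequently,
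\[
\int\prod_{j=1}^4|F_{J_j}(y)|\,|\psi_{r_0}(z-y)|^4\,\ud y\le\|h_1h_2\|_2\|h_3h_4\|_2\lesssim r_0^{-4}\prod_{j=1}^4G_j^{r_0}(z)^{1/2}.
\]
Integrate in $z$, noting that $\int|\psi_{r_0}|^4\sim r_0^{-4}$.
\end{proof}

\subsection{Radii above \texorpdfstring{$r_0$}{r0}: the Loomis--Whitney inequality}

\begin{lemma}\label{lem:step}
There is $C_2\ge1$, independent of $K$, such that for dyadic $r\ge r_0$ with $R:=Kr\le1$,
\[
G_j^r\le C_2K^3G_j^R\qquad\text{and}\qquad\int\prod_{j=1}^4(G_j^r)^{1/3}\le C_2\int\prod_{j=1}^4(G_j^R)^{1/3}.
\]
\end{lemma}

\begin{proof}
Since $W_r*W_R\lesssim W_R$ and $R\ge\delta^2/\rho(R)$, Lemma~\ref{lem:orth} yields
\begin{equation}\label{eq:refine}
G_j^r*W_R\lesssim G_j^R.
\end{equation}
We next claim that
\begin{equation}\label{eq:const}
|\Xi|\lesssim1/r\quad\text{and}\quad|\inn{v(s_j)}{\Xi}|\lesssim1/R\qquad\text{on }\supp\widehat{G_j^r}.
\end{equation}
The first bound comes from $W_r$. For the second, take $\tau\in\fJ(\rho(r))$ and $s'\in\tau\cap J_j$. The interval $\tau\cap J_j$ has length $d\le\min\{\rho(r),1/K\}$. By Lemma~\ref{lem:sep}~i),
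\[
|\inn{v(s')}{\Xi}|\lesssim1+d^2/\delta^2
\]
on the Fourier support of $F_{\tau\cap J_j}$, and hence on that of $|F_{\tau\cap J_j}|^2$. If $\rho(r)=\delta$, then $d^2/\delta^2\le1\le1/R$. Otherwise $d^2/\delta^2\le\rho(r)/(K\delta^2)=1/R$. When $|\Xi|\lesssim1/r$, replacing $s'$ by $s_j$ costs $O(1/R)$. This proves \eqref{eq:const}.

By \eqref{eq:trans}, the vectors $v(s_j)$ form a basis with bounded condition number. We work in the corresponding coordinates $y=(y_1,\dots,y_4)$, in which $W_R$ is still comparable to $R^{-4}(1+|y|/R)^{-10}$. By \eqref{eq:const}, the function $G_j^r$ has frequency $O(1/R)$ in $y_j$ and $O(1/r)$ in the other variables. It is therefore reproduced by convolution with a kernel bounded by a multiple of
\[
r^{-3}R^{-1}(1+|y|/R)^{-10}\sim K^3W_R(y).
\]
Together with \eqref{eq:refine}, this gives the first inequality.

For the second, tile $\R^4$ by cubes $Q$ of side $R$ in these coordinates, and let $y^Q$ be the centre of $Q$. The reproducing formula in the variable $y_j$ alone shows that, for $y\in Q$,
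\[
G_j^r(y)\lesssim g_j(y):=\frac1R\int_\R G_j^r(y_1,\dots,u,\dots,y_4)\Big(1+\frac{|u-y_j^Q|}R\Big)^{-10}\ud u,
\]
where $u$ occupies the $j$th place. The function $g_j$ does not depend on $y_j$, and
\[
\frac1{|Q|}\int_Qg_j\lesssim\inf_Q\,G_j^r*W_R\lesssim\inf_QG_j^R.
\]
Apply \eqref{eq:LW} on each cube and sum over the cubes.
\end{proof}

\subsection{Combining the two ranges}

Choose $n$ so that $1/K<K^nr_0\le1$. Apply Lemma~\ref{lem:step} $n$ times, and then use \eqref{eq:L1} and H\"older's inequality at the radius $K^nr_0$. With $G_j:=G_j^{r_0}$, we obtain
\begin{equation}\label{eq:iter}
\|G_j\|_\infty\lesssim_KC_2^nr_0^{-3}\delta^2\cE,\qquad\int\prod_{j=1}^4G_j^{1/3}\lesssim_KC_2^n(\delta^2\cE)^{4/3}.
\end{equation}
Let $\mathcal I:=\int\prod_jG_j^{1/2}$ and $U:=\max_j\|G_j\|_\infty$. Then
\[
\mathcal I\le U\prod_{j=1}^4\|G_j\|_1^{1/4}\qquad\text{and}\qquad\mathcal I\le U^{2/3}\int\prod_{j=1}^4G_j^{1/3}.
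\]
In the first inequality, use \eqref{eq:L1} and \eqref{eq:gain}. In the second, use \eqref{eq:iter} for the integral, and bound $U$ either by \eqref{eq:gain} or by \eqref{eq:iter}. Since $\delta^2=\sigma r_0$ and $\Lambda^{-1}=\sigma^2r_0$, the three resulting estimates are
\begin{align*}
\mathcal I&\lesssim_KC_2^{2n}\min\big\{\sigma\delta^2\cE,\ \sigma^{2/3}(\delta^2\cE)^{4/3},\ r_0^{-2}(\delta^2\cE)^2\big\}\\
&=C_2^{2n}\Lambda^{-1}\min\big\{\cE,\ r_0^{1/3}\cE^{4/3},\ r_0^{-1}\cE^2\big\}.
\end{align*}
If $b\le4/3$, a geometric mean of the first two terms in the last minimum is $r_0^{b-1}\cE^b$. If $b\ge4/3$, a geometric mean of the last two is $r_0^{3-2b}\cE^b$. As $r_0\le\delta$, the minimum is at most $\delta^{2c}\cE^b$.

Finally, $K^n\le1/r_0\le\delta^{-2}$, so $C_2^{2n}\le\delta^{-c}$ provided $K\ge C_2^{4/c}$. With Lemma~\ref{lem:bil}, this proves \eqref{eq:goal} and hence Theorem~\ref{thm:broad}.\qed

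\section{Concluding the argument}\label{sec:end}

\begin{proof}[Proof (of Proposition~\ref{prop:max})]
Let $b:=\max\{q,4\}/p$ and $\vartheta:=\min\{1,q/4\}$. Then $b\vartheta=q/p\ge1$, and $1<b<3/2$ by \eqref{eq:adm}. With $c$ as in Theorem~\ref{thm:broad}, set
\[
\alpha_0:=\min\{q+3-6q/p,\ c\vartheta\}>0,\qquad\varepsilon:=\frac{\alpha_0}{4q}.
\]
Fix a dyadic $\kappa\le1/8$ such that $\kappa^\varepsilon\le1/20$.

\medskip\noindent\emph{Step 1: linearisation.}
Choose a measurable function $t(x)$ with $\sup_t|F(x,t)|\le2|F(x,t(x))|$, and let
\[
w(x,t):=\Lambda\big(1+\Lambda|t-t(x)|\big)^{-2}.
\]
The function $F(x,\cdot)$ has frequency $O(\Lambda)$. The reproducing formula and H\"older's inequality therefore give
\begin{equation}\label{eq:lin}
\int_{\R^3}\sup_t|F(x,t)|^q\,\ud x\lesssim\int_{\R^4}|F|^qw.
\end{equation}
We need only two properties of the weight: $w\le\Lambda$ and $\int w(x,t)\,\ud t\le2$.

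\medskip\noindent\emph{Step 2: reduction to broad parts.}
We claim that, in the notation of Lemma~\ref{lem:scale},
\begin{equation}\label{eq:twoends}
|F(z)|\lesssim\delta^{-\varepsilon}\max_J|J|\,\Br F^J(L_J^{-1}z),
\end{equation}
where $J$ ranges over the dyadic intervals in $[0,1]$ with $|J|\ge\delta$.

Given $z$, choose $J$ to maximise $|J|^{-\varepsilon}|F_J(z)|$. Then $|F(z)|\le\delta^{-\varepsilon}|F_J(z)|$, and we may assume $F_J(z)\ne0$. If $\kappa|J|<\delta$, then $\Br F^J=|F^J|$ and the claim follows.

Otherwise, divide $J$ into $1/\kappa$ intervals $J'$ of equal length. By maximality, each satisfies $|F_{J'}(z)|\le|F_J(z)|/20$. Those with $|F_{J'}(z)|<\kappa|F_J(z)|/2$ contribute at most $|F_J(z)|/2$ in total. So at least ten of the intervals satisfy $|F_{J'}(z)|\ge\kappa|F_J(z)|/2$, and four of these are pairwise non-adjacent. This proves \eqref{eq:twoends}.

\medskip\noindent\emph{Step 3: one interval.}
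Fix $J\in\fJ(\rho)$ with $\rho\ge\delta$, and let $\tilde w:=|\det L_J|\,w\circ L_J$. For every cube $Q=n+[0,1]^4$, with $n\in\Z^4$, we have
\begin{equation}\label{eq:weight}
\tilde w\lesssim\rho^6\Lambda\le\rho^3\tilde\Lambda\qquad\text{and}\qquad\int_Q\tilde w=\int_{L_JQ}w\lesssim\rho^3.
\end{equation}
For the second bound, note that $L_JQ$ has edges of lengths $O(1)$, $O(\rho)$, $O(\rho^2)$ and $O(\rho^3)$. Its projection to the $x$-variables thus has volume $O(\rho^3)$.

Take $\Psi\in\mathcal S(\R^4)$ with $|\Psi|\ge1$ on $[0,1]^4$ and with Fourier support in a ball about the origin whose radius is small in terms of $B$. Multiplying each $F^J_\theta$ by $\Psi(\cdot-n)$ gives another $(\tilde\delta,\tilde\sigma)$-family, with a constant depending only on $B$. Its broad part is $|\Psi(\cdot-n)|\Br F^J$, and its energy $\cE_{J,Q}$ satisfies $\sum_Q\cE_{J,Q}\lesssim\cE_J$. Theorem~\ref{thm:broad} and the first bound in \eqref{eq:weight} yield
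\[
\int_Q(\Br F^J)^4\,\tilde w\lesssim\rho^3(\delta/\rho)^c\,\cE_{J,Q}^b.
\]
If $q\ge4$, we use $\Br F^J\lesssim1$. If $q<4$, we use H\"older's inequality and the second bound in \eqref{eq:weight}. In either case,
\begin{equation}\label{eq:cube}
\int_Q(\Br F^J)^q\,\tilde w\lesssim\rho^3(\delta/\rho)^{c\vartheta}\,\cE_{J,Q}^{q/p}.
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
Since $q/p\ge1$, Lemma~\ref{lem:scale} gives
\[
\sum_{J\in\fJ(\rho)}\sum_Q\cE_{J,Q}^{q/p}\lesssim(\rho^{-6}\cE)^{q/p}.
\]
Raise \eqref{eq:twoends} to the power $q$, replace the maximum by a sum, and apply \eqref{eq:cube}. We find that
\[
\int|F|^qw\lesssim\delta^{-q\varepsilon}\sum_{\substack{\delta\le\rho\le1\\ \rho\ \mathrm{dyadic}}}\rho^{q+3-6q/p}(\delta/\rho)^{c\vartheta}\,\cE^{q/p}\lesssim\delta^{\alpha_0-q\varepsilon}\log(2/\delta)\,\cE^{q/p}.
\]
The right-hand side is $O(\delta^{\alpha_0/2}\cE^{q/p})$. In view of \eqref{eq:lin}, the proposition holds with $\alpha:=\alpha_0/(2q)$. This completes the proof of Theorem~\ref{thm:main}.
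\end{proof}

\end{document}
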